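\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\CompOrd}{\mathsf{CompOrd}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

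\title{On the axiomatisability of the dual of\\ compact quantale-enriched spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all unital quantales $L$ for which the category of compact Hausdorff spaces with a separated lower semicontinuous $L$-valued distance is dually equivalent to a variety of algebras. The known theorems on compact ordered spaces and on metric compact Hausdorff spaces are the cases $L=\{0,\infty\}$ and $L=[0,\infty]$. Whenever a dual variety exists, we find the best possible bound on the arity of its operations, and we show that a finite equational axiomatisation exists precisely when $L$ is countably based. In that case two operation symbols and two equations suffice, and neither number can be lowered.
\end{abstract}

\section*{Introduction}

The category of compact Hausdorff spaces is dually equivalent to a variety of infinitary algebras \cite{Dus69}, for which Marra and Reggio found a finite equational axiomatisation \cite{MR17}. Hofmann, Neves and Nora \cite{HNN18} asked whether the category $\CompOrd$ of Nachbin's compact ordered spaces is also dual to a variety. The answer is positive \cite{Abb19,AR20}. In his thesis \cite{Abb}, Abbadini proves that operations of countable arity suffice and that finitary ones do not, and he gives a finite axiomatisation with nine operation symbols. More recently, Abbadini and Hofmann \cite{AH25,AH26} replaced the order by a lower semicontinuous distance with values in $[0,\infty]$. They proved that the dual category is again a variety with operations of countable arity; they do not give an axiomatisation.

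Orders and metrics are both distances with values in a quantale \cite{Law73}, and compact spaces carrying such distances have been studied in \cite{Tho09,HR18}. So every quantale $L$ gives a category $\Comp(L)$ (Definition~\ref{d:space}), and one may ask:
\begin{quote}
For which $L$ is $\Comp(L)$ dually equivalent to a variety, and how small can a presentation of this variety be?
\end{quote}
We answer both questions. We write quantales additively, so that $+$ preserves meets and $\infty$ is the top element. We do not assume that $+$ is commutative, that $0$ is the bottom element, or that the lattice is distributive. Only the one-element quantale is left out.

\begin{maintheorem}\label{t:A}
The category $\Comp(L)$ is dually equivalent to a variety of algebras if, and only if, the following two conditions hold.
\begin{enumerate}
\item[\textup{(T)}] $L$ is a continuous lattice, and $+\colon L\times L\to L$ is continuous for the Lawson topology.
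\item[\textup{(R)}] For all $u,v\in L$, if $u+v+u=u$, then $u\leq 0$ or $u=\infty$.
\end{enumerate}
\end{maintheorem}

When $0$ is the bottom element, (R) says that $0$ and $\infty$ are the only idempotents. Let $\kappa(L)$ be the least infinite cardinal $\kappa$ such that $L$ has a join-dense subset of cardinality at most $\kappa$.

\begin{maintheorem}\label{t:B}
Assume \textup{(T)} and \textup{(R)}. Then $\Comp(L)$ is dually equivalent to a variety with operations of arity at most $\kappa(L)$. No smaller bound is possible, and finitary operations never suffice.
\end{maintheorem}

\begin{maintheorem}\label{t:C}
Assume \textup{(T)} and \textup{(R)}.
\begin{enumerate}
\item If $\kappa(L)=\aleph_0$, then $\Comp(L)$ is dually equivalent to a variety defined by two equations in one constant and one operation of countably infinite arity.
\item If $\kappa(L)>\aleph_0$, then every variety dually equivalent to $\Comp(L)$ has uncountably many operation symbols.
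\item No variety dually equivalent to $\Comp(L)$ has fewer than two operation symbols, or can be defined by fewer than two equations.
\end{enumerate}
\end{maintheorem}

Sections~\ref{s:background} and~\ref{s:spaces} contain preliminaries and examples. In Section~\ref{s:tietze} we prove an extension theorem, and in Section~\ref{s:variety} we deduce that (T) and (R) are sufficient. All necessity statements and lower bounds are in Section~\ref{s:negative}. The two equations are obtained in Section~\ref{s:finite}.

We close with some comments on what is new and what is borrowed. For $L=\{0,\infty\}$ and $L=[0,\infty]$, Theorems~\ref{t:A} and~\ref{t:B} are the results of \cite{Abb,AH26}. To our knowledge, Theorem~\ref{t:C} gives the first finite axiomatisation in the metric case, and its optimal count is new also for $\CompOrd$. The reduction of the problem to a cogenerator and to equivalence corelations follows \cite{AR20,AH25}. In \cite{AH26} the cogenerator comes from a theorem of Matou\v{s}kov\'a \cite{Mat00} on real-valued Lipschitz functions; our extension theorem uses different target spaces and rests on Nachbin's theorem alone. The limit operation of Section~\ref{s:finite} and its axioms are adapted from \cite[Chapter~6]{Abb}. Coding tuples by single elements goes back to J\'onsson and Tarski \cite{JT61}, and the impossibility of a single equation is inspired by McKenzie's work on absorption laws for lattices \cite{McK70}.

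\section{Background}\label{s:background}

\subsection{Quantales and semicontinuity}

A \emph{quantale} is a complete lattice $L$ with a monoid structure $(+,0)$ such that $+$ preserves arbitrary meets in each argument. (This is the order-dual of the usual convention.) We write $\bot$ and $\infty$ for the bottom and the top. Thus $+$ is order-preserving and $u+\infty=\infty=\infty+u$. Throughout, $L$ has more than one element; equivalently, $\infty\not\leq0$.

A function $\varphi$ from a topological space to $L$ is \emph{lower semicontinuous} (\emph{lsc}) if
\[
\varphi(x)=\bigvee\Bigl\{\bigwedge\varphi[U]\Bigm| U\text{ a neighbourhood of }x\Bigr\}
\]
for all $x$. Lower semicontinuity is a local property. It is preserved by pointwise joins, by precomposition with continuous maps, and by extension from a closed subset with the value $\infty$.

For a family $(u_i)_{i\in I}$ in $L$ and an ultrafilter $\UU$ on $I$, set $\liminf_\UU u_i=\bigvee_{S\in\UU}\bigwedge_{i\in S}u_i$. The function $\UU\mapsto\liminf_\UU u_i$ is an lsc extension of the family to the Stone--\v{C}ech compactification $\beta I$. If $\varphi$ is lsc and $x_i\to x$ along $\UU$, then $\varphi(x)\leq\liminf_\UU\varphi(x_i)$.

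We use the following facts from \cite[Chapters~I and~III]{GHK03}. One writes $w\ll u$ if every directed set with join above $u$ has an element above $w$. The lattice $L$ is \emph{continuous} if each $u$ is a join of elements $w\ll u$. In this case $\ll$ interpolates, and the Lawson topology is a compact Hausdorff topology in which every ultrafilter converges to its $\liminf$. In this topology the order is closed, and the sets $\{u\mid w\ll u\}$ are open. Maps between continuous lattices that preserve all meets and directed joins are continuous.

\begin{lemma}\label{l:lsc}
Assume \textup{(T)}, and let $X$ and $K$ be compact Hausdorff spaces.
\begin{enumerate}
\item A function $\varphi\colon X\to L$ is lsc if, and only if, its epigraph $\{(x,u)\mid\varphi(x)\leq u\}$ is closed. In this case, each set $\{x\mid w\ll\varphi(x)\}$ is open.
\item The sum of two lsc functions on $X$ is lsc.
\item If $\varphi\colon X\times K\to L$ is lsc, so is $x\mapsto\bigwedge_{a\in K}\varphi(x,a)$.
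\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\varphi$ be lsc and $\varphi(x)\not\leq u$. There is a neighbourhood $U$ of $x$ such that $w=\bigwedge\varphi[U]\not\leq u$, and then $U\times\{v\mid w\not\leq v\}$ is a neighbourhood of $(x,u)$ missing the epigraph. Conversely, let the epigraph be closed. The set $\{x\mid w\not\ll\varphi(x)\}$ is the projection of the compact set $\{(x,u)\mid\varphi(x)\leq u,\ w\not\ll u\}$, so it is closed. Hence $w\ll\varphi(x)$ implies $w\leq\varphi$ near $x$, and $\varphi$ is lsc.

(2) The epigraph of $\varphi+\psi$ is a projection of the compact set of those $(x,u,v,w)$ with $\varphi(x)\leq u$, $\psi(x)\leq v$ and $u+v\leq w$.

(3) If $w\ll\bigwedge_a\varphi(x,a)$, then the open set on which $w\ll\varphi$ contains $\{x\}\times K$. So it contains $U\times K$ for some neighbourhood $U$ of $x$.
\end{proof}

We also need Nachbin's extension theorem \cite[Theorem~6, p.~49]{Nac65}. Its version for preorders follows from the one for partial orders by identifying equivalent points.

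\begin{theorem}[Nachbin]\label{t:nachbin}
Let $Y$ be a compact Hausdorff space with a closed preorder. Every continuous order-preserving map from a closed subset of $Y$ to $[0,1]$ has a continuous order-preserving extension to $Y$.
\end{theorem}

\subsection{Varieties as categories}

As in \cite{Abb}, a \emph{variety} is a class of possibly infinitary one-sorted algebras which is defined by equations and has free algebras.

An \emph{equivalence corelation} on an object $X$ is a jointly epic pair $q_0,q_1\colon X\to S$ for which the following morphisms exist:
\begin{itemize}
\item (reflexivity) $\pi\colon S\to X$ with $\pi q_0=\pi q_1=1_X$;
\item (symmetry) $s\colon S\to S$ with $sq_0=q_1$ and $sq_1=q_0$;
\item (transitivity) $t\colon S\to Q$ with $tq_0=\iota_0q_0$ and $tq_1=\iota_1q_1$, where $\iota_0,\iota_1\colon S\to Q$ is the pushout with $\iota_0q_1=\iota_1q_0$.
\end{itemize}
It is \emph{effective} if it is the cokernel pair of its equaliser. An object $G$ is \emph{regular injective} if morphisms into $G$ extend along regular monomorphisms. It is a \emph{regular cogenerator} if each canonical morphism $X\to G^{\hom(X,G)}$ is a regular monomorphism.

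\begin{theorem}[{\cite{Ada04}; see \cite[Section~2.2]{Abb}}]\label{t:char}
A complete category with a regular injective regular cogenerator is dually equivalent to a quasivariety, and so is cocomplete. A complete category is dually equivalent to a variety if, and only if, it has such an object and all its equivalence corelations are effective.
\end{theorem}

\section{Compact $L$-spaces}\label{s:spaces}

\begin{definition}\label{d:space}
A \emph{compact $L$-space} is a compact Hausdorff space $X$ with an lsc function $d\colon X\times X\to L$ such that
\[
d(x,x)\leq0,\qquad d(x,z)\leq d(x,y)+d(y,z),
\]
and such that $d(x,y)\leq 0$ and $d(y,x)\leq0$ together imply $x=y$ (\emph{separation}). A \emph{morphism} is a continuous map $f$ with $d(fx,fy)\leq d(x,y)$. We denote the resulting category by $\Comp(L)$.
\end{definition}

We write $x\sqsubseteq y$ for $d(x,y)\leq 0$. This is a partial order, preserved by all morphisms. The category $\Comp(L)$ is complete: products carry the join of the coordinate distances, and equalisers are closed subspaces with the restricted distance. An \emph{embedding} is a morphism that preserves distances. By separation it is an isomorphism onto a closed subspace. Every regular monomorphism is an embedding.

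The \emph{discrete distance} is $0$ on the diagonal and $\infty$ elsewhere. We let $P$ be the one-point space with the discrete distance; it represents the forgetful functor to sets. The terminal object $\mathbf 1$ is the one-point space with distance $\bot$. The coproduct $\mathbf 1+\mathbf 1$ has distance $\bot$ on the diagonal and $\infty$ elsewhere.

Suppose that (T) holds and that $(X,d)$ satisfies Definition~\ref{d:space} except for separation. Then identifying $x$ and $y$ whenever $x\sqsubseteq y\sqsubseteq x$ gives a compact $L$-space, the \emph{separated quotient}. Indeed, this equivalence relation is closed, and the epigraph of the induced distance is the image of the epigraph of $d$.

\begin{remark}\label{r:dictionary}
The following standard description accompanies Theorem~\ref{t:char}; see \cite[Section~2.2]{Abb}. Let $\VV$ be a variety dually equivalent to $\Comp(L)$, and let $E$ correspond to the free algebra on one generator. Then $E$ is a regular injective regular cogenerator, and the algebra corresponding to $X$ is $\hom(X,E)$. In particular, $E=\hom(P,E)$ is itself an algebra. Its $I$-ary term operations are exactly the morphisms $E^I\to E$, and $\VV$ is defined by the equations true in $E$. Conversely, if equivalence corelations are effective, every regular injective regular cogenerator $E$ arises in this way. As a signature, one may take any family of morphisms $E^I\to E$ from which all such morphisms are obtained as term operations.
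\end{remark}

\begin{examples}\label{e:examples}
\begin{enumerate}[wide]
\item For $L=\{0,\infty\}$ we obtain $\CompOrd$, and for $L=[0,\infty]$ with addition we obtain the category of \cite{AH26}. Both satisfy (T), (R) and $\kappa(L)=\aleph_0$. So does $\N\cup\{\infty\}$.
\item Ultrametrics correspond to $([0,\infty],\max)$. Here (T) holds but (R) fails, so the dual is not a variety.
\item For $[0,1]$ with the reversed order and a left-continuous t-norm, the dual is a variety if, and only if, the t-norm is continuous and has no idempotents other than $0$ and $1$.
\item Let $M$ be a complete lattice. Adjoin a new bottom $0$ as a neutral element, and set $u+v=\infty$ for $u,v\in M$. This quantale satisfies (R), and it satisfies (T) exactly when $M$ is continuous. Taking power sets for $M$, we see that every infinite cardinal occurs as the bound in Theorem~\ref{t:B}.
\end{enumerate}
\end{examples}

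\section{An extension theorem}\label{s:tietze}

In this section we assume (T). We look for objects that play the role of $[0,1]$ in $\CompOrd$, and we find them among spaces of functions on $L$.

A \emph{character} is a map $h\colon L\to[0,1]$ preserving all meets and directed joins. Characters are continuous. The next lemma is a standard construction \cite[Section~IV-3]{GHK03}, together with a count.

\begin{lemma}\label{l:characters}
There is a set $H$ of at most $\kappa(L)$ characters such that, whenever $u\not\leq v$, some $h\in H$ satisfies $h(u)>h(v)$.
\end{lemma}
\begin{proof}
Let $L_0$ be join-dense, with $|L_0|\leq\kappa(L)$. For each pair $w_0\ll w_1$ in $L_0$, interpolate elements $w_t$, for dyadic $t\in[0,1]$, so that $w_s\ll w_t$ for $s<t$. Set $h(u)=\sup\{t\mid w_t\leq u\}$, with $\sup\emptyset=0$. We have $h(u)\geq t$ precisely when $w_s\leq u$ for all dyadic $s<t$, so $h$ preserves meets. It preserves directed joins because $w_s\ll w_t$ for $s<t$. If $u\not\leq v$, choose $w_1\in L_0$ with $w_1\leq u$ and $w_1\not\leq v$, and then $w_0\in L_0$ with $w_0\ll w_1$ and $w_0\not\leq v$. The corresponding $h$ has $h(u)=1$ and $h(v)=0$.
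\end{proof}

Let $C(L)$ be the set of continuous functions $L\to[0,1]$, with the pointwise order and the uniform metric. For $\varphi\in C(L)$ and $u\in L$, define $\varphi^u\in C(L)$ by $\varphi^u(m)=\varphi(m+u)$. Note that $(\varphi^v)^u=\varphi^{u+v}$. Given a character $h$, the function
\[
\sigma_h(m,n)=\sup_{u\in L}|h(m+u)-h(n+u)|
\]
is a continuous pseudometric on $L$, by (T) and compactness. It satisfies $\sigma_h(m+u,n+u)\leq\sigma_h(m,n)$.

\begin{definition}
We let $G_h$ be the set of functions $g\colon L\to[0,1]$ that preserve all meets and satisfy $|g(m)-g(n)|\leq\sigma_h(m,n)$ for all $m,n$. We give $G_h$ the uniform topology and the distance $d(f,g)=\bigwedge\{u\mid f\leq g^u\}$.
\end{definition}

The set $G_h$ contains $h$ and the constant function $1$. It is closed under arbitrary pointwise infima, under $g\mapsto g^u$, and under $g\mapsto\min\{g+\eps,1\}$ for $\eps\geq 0$. It is equicontinuous and uniformly closed, hence compact. Since $g$ and $+$ preserve meets,
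\begin{equation}\label{e:dist}
d(f,g)\leq u\iff f\leq g^u .
\end{equation}
By \eqref{e:dist}, $d$ has a closed epigraph and satisfies the triangle inequality, and $\sqsubseteq$ is the pointwise order. So $G_h$ is a metrisable compact $L$-space. Moreover $d(1,1)=\bot$, so the constant map with value $1$ is always a morphism into $G_h$.

\begin{lemma}\label{l:retraction}
Define $r\colon C(L)\to G_h$ by $r\varphi=\inf\{g\in G_h\mid g\geq\varphi\}$. Then $r$ is the identity on $G_h$, we have $\|r\varphi-r\psi\|\leq\|\varphi-\psi\|$, and $\varphi\leq\psi^u$ implies $d(r\varphi,r\psi)\leq u$.
\end{lemma}
\begin{proof}
The first assertion is clear. If $\eps=\|\varphi-\psi\|$, then $\min\{r\psi+\eps,1\}$ belongs to $G_h$ and lies above $\varphi$, hence above $r\varphi$; the second assertion follows by symmetry. If $\varphi\leq\psi^u$, then $(r\psi)^u$ belongs to $G_h$ and lies above $\varphi$, hence above $r\varphi$.
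\end{proof}

In particular, $(G_h,\sqsubseteq)$ is a complete lattice whose binary meet $\min\{f,g\}$ and binary join $r(\max\{f,g\})$ are morphisms $G_h^2\to G_h$.

\begin{theorem}[Extension theorem]\label{t:tietze}
Let $A$ be a closed subspace of a compact $L$-space $X$. Every morphism $f\colon A\to G_h$ extends to a morphism $X\to G_h$.
\end{theorem}
\begin{proof}
On $X\times L$, set
\[
(x,m)\preccurlyeq(y,n)\iff m+d(x,y)\leq n .
\]
This is a preorder, and it is closed by Lemma~\ref{l:lsc}. The map $(a,m)\mapsto f(a)(m)$ is continuous on $A\times L$, and it is order-preserving by \eqref{e:dist}. By Theorem~\ref{t:nachbin}, it has a continuous order-preserving extension $\Phi\colon X\times L\to[0,1]$. Put $\Phi_x=\Phi(x,-)$. Since $L$ is compact, $x\mapsto\Phi_x$ is a continuous map $X\to C(L)$. From $(x,m)\preccurlyeq(y,m+d(x,y))$ we get $\Phi_x\leq(\Phi_y)^{d(x,y)}$. By Lemma~\ref{l:retraction}, $x\mapsto r\Phi_x$ is a morphism extending $f$.
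\end{proof}

For the rest of the paper, whenever (T) holds, we fix $H$ as in Lemma~\ref{l:characters} and set
\[
G=\prod_{h\in H}G_h^{\N}.
\]

\begin{proposition}\label{p:cogenerator}
Morphisms into $G$ extend along embeddings. For every compact $L$-space $X$, the canonical morphism $X\to G^{\hom(X,G)}$ is an embedding. If $X$ is finite, then $X$ embeds in $G$.
\end{proposition}
\begin{proof}
The first assertion follows from Theorem~\ref{t:tietze}. Let $x,y\in X$ and $h\in H$. By \eqref{e:dist} and the triangle inequality, $z\mapsto h^{d(z,y)}$ is a morphism $\{x,y\}\to G_h$. Extend it to $f_{x,y,h}\colon X\to G_h$. If $d(f_{x,y,h}(x),f_{x,y,h}(y))\leq v$, then evaluating \eqref{e:dist} at $0$ gives
\[
h(d(x,y))\leq h(v+d(y,y))\leq h(v).
\]
If this holds for all $h\in H$, then $d(x,y)\leq v$. Hence the morphisms $f_{x,y,h}$ jointly preserve distances. Each of them is a coordinate of a morphism $X\to G$, whose other coordinates are constantly $1$. If $X$ is finite, then all of them are coordinates of a single such morphism.
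\end{proof}

\section{The dual of $\Comp(L)$ is a variety}\label{s:variety}

In this section we assume (T) and (R). In particular, every idempotent $e=e+e$ satisfies $e\leq0$ or $e=\infty$. It remains to identify the regular monomorphisms and to prove effectiveness. Both rest on the next lemma.

\subsection{Long paths}

\begin{lemma}\label{l:paths}
Let $K$ be a compact Hausdorff space and let $\rho\colon K\times K\to L$ be lsc. Suppose that $\rho(x,z)\leq\rho(x,y)+\rho(y,z)$ and $\rho(z,z)\not\leq0$ for all $x,y,z\in K$. Then, for every $w\ll\infty$, there is $n\geq1$ such that
\[
w\leq\bot+\rho(z_0,z_1)+\dots+\rho(z_{n-1},z_n)+\bot\qquad\text{for all }z_0,\dots,z_n\in K.
\]
\end{lemma}
\begin{proof}
For a sequence $(z_i)\in K^\N$ and $i<j$, put $s_{ij}=\rho(z_i,z_{i+1})+\dots+\rho(z_{j-1},z_j)$. For $i<j\leq n$ we have $\bot+s_{ij}+\bot\leq\bot+s_{0n}+\bot$. The set $C=\{u\mid w\not\ll\bot+u+\bot\}$ is closed in $L$ and does not contain $\infty$.

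Suppose that no $n$ works. Then the sets of sequences with $s_{0n}\in C$ are non-empty, closed and decreasing in $n$. By compactness, there is a sequence with $s_{ij}\in C$ for all $i<j$. Taking limits along a fixed non-principal ultrafilter on $\N$, set
\[
z=\lim_i z_i,\qquad e_i=\lim_j s_{ij},\qquad e=\lim_i e_i .
\]
In the equation $s_{ik}=s_{ij}+s_{jk}$, take the limit in $k$, then in $j$, then in $i$. We obtain successively $e_i=s_{ij}+e_j$, $e_i=e_i+e$ and $e=e+e$. Since $e\in C$, we have $e\neq\infty$, and so $e\leq0$. But $\rho(z_i,z_j)\leq s_{ij}$ and the epigraph of $\rho$ is closed. Therefore $\rho(z,z)\leq e\leq0$, a contradiction.
\end{proof}

\subsection{Regular monomorphisms}

For a closed subset $A$ of a compact $L$-space $X$, set
\[
\rho_A(x,y)=\bigwedge_{a\in A}\bigl(d(x,a)+d(a,y)\bigr).
\]
This function is lsc by Lemma~\ref{l:lsc}.

\begin{proposition}\label{p:regmono}
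Every embedding is a regular monomorphism. Consequently, $G$ is a regular injective regular cogenerator.
\end{proposition}
\begin{proof}
Let $A\subseteq X$ be closed. Give $X\times\{0,1\}$ the distance $d$ within each copy and $\rho_A$ between the two copies, in both directions. The triangle inequality holds, so we can form the separated quotient. The two morphisms from $X$ to this quotient have equaliser $\{x\mid\rho_A(x,x)\leq0\}$, which contains $A$.

Conversely, let $\rho_A(x,x)\leq0$, and put $w_a=d(x,a)+d(a,x)$ for $a\in A$. Suppose that $w_a\not\leq0$ for all $a\in A$. Since $w_a\leq w_a+w_b$ by the triangle inequality, Lemma~\ref{l:paths} applies to the function $(a,b)\mapsto w_a$ on $A\times A$. Choose $w\ll\infty$ with $w\not\leq0$. For some $n$, we have $w\leq w_{a_1}+\dots+w_{a_n}$ for all $a_1,\dots,a_n\in A$. Taking meets gives $w\leq\rho_A(x,x)+\dots+\rho_A(x,x)\leq0$, a contradiction.

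So there is $a\in A$ such that $u=d(x,a)$ and $v=d(a,x)$ satisfy $u+v\leq0$. In particular, $u,v\neq\infty$. By the triangle inequality, $u\leq u+v+u\leq u$ and $v\leq v+u+v\leq v$. Now (R) gives $u,v\leq0$, whence $x=a\in A$. The last assertion follows from Proposition~\ref{p:cogenerator}.
\end{proof}

\subsection{Equivalence corelations are effective}

\begin{theorem}\label{t:effective}
Every equivalence corelation in $\Comp(L)$ is effective.
\end{theorem}
\begin{proof}
Let $q_0,q_1\colon X\to S$ be an equivalence corelation. By Proposition~\ref{p:regmono}, a jointly epic pair is jointly surjective. By reflexivity, $q_0$ and $q_1$ are embeddings. By symmetry, we may set
\[
\rho(x,y)=d(q_0x,q_1y)=d(q_1x,q_0y).
\]
So $S$ is the separated quotient of $X\times\{0,1\}$, with distance $d$ within each copy and $\rho$ between the copies. Write $(\varphi*\psi)(x,y)=\bigwedge_z(\varphi(x,z)+\psi(z,y))$; this operation is associative. Reflexivity gives $d\leq\rho$, and the triangle inequality in $S$ gives $d*\rho=\rho=\rho*d$. Hence $\rho\leq\rho*\rho$.

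\begin{claim}
We have $\rho=\rho*\rho$.
\end{claim}
Put $\delta_0=d$, $\delta_1=\rho$ and $\delta_2=\rho*\rho$. These functions are lsc, and they satisfy $\delta_0\leq\delta_1\leq\delta_2$ and $\delta_i*\delta_j\geq\delta_{\min\{i+j,2\}}$. So the distance $d((x,i),(y,j))=\delta_{|i-j|}(x,y)$ on $X\times\{0,1,2\}$ satisfies the triangle inequality. Let $Y$ be the separated quotient. The copies $0,1$ and the copies $1,2$ define two morphisms $S\to Y$, which induce a morphism from the pushout $Q$ to $Y$. Composing it with $t$, we get a morphism $S\to Y$ that maps $q_0x$ to $[x,0]$ and $q_1y$ to $[y,2]$. Thus $\delta_2\leq\rho$, and the claim is proved.

The equaliser of $q_0$ and $q_1$ is $Z=\{z\mid\rho(z,z)\leq0\}$.

\begin{claim}
We have $\rho=\rho_Z$.
\end{claim}
For $z\in Z$ we have $\rho(x,y)\leq d(x,z)+\rho(z,z)+d(z,y)\leq d(x,z)+d(z,y)$, so $\rho\leq\rho_Z$. Conversely, let $w\ll\rho_Z(x,y)$. The set $U=\{z\mid w\ll d(x,z)+d(z,y)\}$ is open and contains $Z$. Apply Lemma~\ref{l:paths} to $\rho$ on $K=X\setminus U$, and let $n$ be the resulting integer. By the first claim, $\rho(x,y)$ is the meet of the sums
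\[
\rho(x,z_0)+\rho(z_0,z_1)+\dots+\rho(z_{n-1},z_n)+\rho(z_n,y)\qquad(z_0,\dots,z_n\in X).
\]
If some $z_i$ belongs to $U$, such a sum is above $d(x,z_i)+d(z_i,y)\geq w$. Otherwise it is above $w$ by the choice of $n$. Hence $w\leq\rho(x,y)$, and the claim is proved.

Finally, any two morphisms $g_0,g_1$ out of $X$ that agree on $Z$ satisfy $d(g_ix,g_{1-i}y)\leq\rho_Z(x,y)=\rho(x,y)$. So they factor uniquely through $S$, which is therefore the cokernel pair of $Z\to X$.
\end{proof}

\begin{theorem}\label{t:sufficiency}
The category $\Comp(L)$ is dually equivalent to a variety with operations of arity at most $\kappa(L)$.
\end{theorem}
\begin{proof}
By Theorems~\ref{t:char} and~\ref{t:effective} and Proposition~\ref{p:regmono}, the dual is a variety whose operations are the morphisms $G^I\to G$. Such a morphism has at most $\kappa(L)$ components, each with values in a compact metrisable space $G_h$. By the Stone--Weierstrass theorem, each component depends on countably many coordinates. So the morphism factors through a projection $G^I\to G^{I'}$ with $|I'|\leq\kappa(L)$. The factor is a morphism, because this projection has a section in $\Comp(L)$.
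\end{proof}

\section{Negative axiomatisability results}\label{s:negative}

In this section $L$ is an arbitrary quantale, and $\VV$ is a variety dually equivalent to $\Comp(L)$. We let $E$ be as in Remark~\ref{r:dictionary}. Every compact $L$-space admits a regular monomorphism into a regular injective object, namely a power of $E$.

\subsection{Conditions (T) and (R) are necessary}

We do not yet know that all embeddings are regular monomorphisms, so we first isolate some that are.

\begin{lemma}\label{l:interpolation}
Let $J$ be regular injective. Let $X_0,T,X_1$ be compact Hausdorff spaces, let $p\colon X_0\to J$ and $q\colon X_1\to J$ be continuous, and let $\alpha\colon X_0\times T\to L$ and $\gamma\colon T\times X_1\to L$ be lsc. Suppose that $d(pa,qb)\leq\alpha(a,t)+\gamma(t,b)$ for all $a,t,b$. Then there is a continuous map $f\colon T\to J$ such that $d(pa,ft)\leq\alpha(a,t)$ and $d(ft,qb)\leq\gamma(t,b)$ for all $a,t,b$.
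\end{lemma}
\begin{proof}
On the disjoint union $X=X_0\sqcup T\sqcup X_1$, set $d(a,t)=\alpha(a,t)$, $d(t,b)=\gamma(t,b)$ and $d(a,b)=d(pa,qb)$. Let all other distances be $0$ on the diagonal and $\infty$ off it. This is a compact $L$-space. The same construction with two copies of $T$ gives a compact $L$-space $X'$, and the two inclusions $X\to X'$ have equaliser $X_0\sqcup X_1$. The maps $p$ and $q$ define a morphism $X_0\sqcup X_1\to J$. Extend it to $X$ and restrict to $T$.
\end{proof}

\begin{lemma}\label{l:lifting}
Let $J$ be regular injective, $T$ compact Hausdorff, $p\colon T\to J$ continuous and $\alpha\colon T\to L$ lsc. Let $t_0\in T$ and $y\in J$ satisfy $d(pt_0,y)\leq\alpha(t_0)$. Then there is a continuous map $f\colon T\to J$ with $ft_0=y$ and $d(pt,ft)\leq\alpha(t)$ for all $t$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:interpolation} with $X_0=T\sqcup\{y\}$ and $X_1=\{y\}$, mapped to $J$ by $p$ and by inclusion. The function on $X_0\times T$ takes the value $\alpha(t)$ at $(t,t)$ and $0$ at $(y,t_0)$. The function on $T\times X_1$ takes the value $0$ at $(t_0,y)$. All other values are $\infty$. The resulting map satisfies $y\sqsubseteq ft_0\sqsubseteq y$.
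\end{proof}

For all $u,v\in L$, there are points $x,y,z$ of some regular injective object with
\begin{equation}\label{e:three}
d(x,y)=u,\qquad d(y,z)=v,\qquad d(x,z)=u+v .
\end{equation}
Indeed, these values define a three-point compact $L$-space, if the remaining distances are taken to be discrete.

\begin{proposition}\label{p:T}
Condition \textup{(T)} holds.
\end{proposition}
\begin{proof}
We first show that $L$ is continuous. Given $u\in L$, take $x,y$ in a regular injective $J$ with $d(x,y)=u$. By lower semicontinuity, $u$ is the join of the elements $w_N=\bigwedge_{y'\in N}d(x,y')$, where $N$ ranges over the open neighbourhoods of $y$. It suffices to prove $w_N\ll u$. Let $D$ be directed, with $u\leq\bigvee D$. Let $\alpha\colon\beta D\to L$ be the extension of the inclusion by $\liminf$, and let $t_0$ be an ultrafilter containing all sets $\{v\in D\mid v\geq v_0\}$ with $v_0\in D$. Then $u\leq\alpha(t_0)$. Lemma~\ref{l:lifting}, with $p$ constantly $x$, gives a continuous $f\colon\beta D\to J$ with $ft_0=y$ and $d(x,fv)\leq v$ for $v\in D$. Since $D$ is dense in $\beta D$, we have $fv\in N$ for some $v\in D$. Then $w_N\leq v$, as required.

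Now let $(u_i,v_i)_{i\in I}$ be a family in $L\times L$ and let $\UU$ be an ultrafilter on $I$. Put $u=\liminf_\UU u_i$, $v=\liminf_\UU v_i$ and $s=\liminf_\UU(u_i+v_i)$. Continuity of $+$ amounts to $s=u+v$.

Take $x,y,z$ in a regular injective $J$ as in \eqref{e:three}. Apply Lemma~\ref{l:lifting} twice on $\beta I$, with $t_0=\UU$. We first obtain a continuous $f\colon\beta I\to J$ with $f(\UU)=y$ and $d(x,f(i))\leq u_i$. We then obtain a continuous $g\colon\beta I\to J$ with $g(\UU)=z$ and $d(f(i),g(i))\leq v_i$. Therefore
\[
u+v=d(x,z)\leq\liminf\nolimits_\UU d(x,g(i))\leq s .
\]
For the converse, let $S\in\UU$ and $w=\bigwedge_{i\in S}(u_i+v_i)$. Take $x,z$ in a regular injective $J$ with $d(x,z)=w$. For each $i\in S$, Lemma~\ref{l:interpolation} for one-point spaces gives $y_i\in J$ with $d(x,y_i)\leq u_i$ and $d(y_i,z)\leq v_i$. The limit $y$ of the $y_i$ along $\UU$ satisfies $d(x,y)\leq u$ and $d(y,z)\leq v$. Hence $w\leq u+v$, and so $s\leq u+v$.
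\end{proof}

\begin{proposition}\label{p:R}
Condition \textup{(R)} holds.
\end{proposition}
\begin{proof}
We first show that an idempotent $e\not\leq0$ equals $\infty$. Put $m=e\wedge0$, so that $m+m=m$ and $m+e=e=e+m$. Let $X$ be the one-point space with distance $m$. Let $S$ have two points, with distance $m$ on the diagonal and $e$ off it. The two inclusions $X\to S$ form an equivalence corelation: reflexivity follows from $m\leq e$, symmetry is clear, and transitivity follows from $e+e=e$ and the triangle inequality in the pushout. Their equaliser is empty. By effectiveness, $S$ is the coproduct $X+X$, in which the two points are at distance $\infty$. So $e=\infty$.

Now let $u+v+u=u\neq\infty$. The elements $u+v$ and $e=v+u$ are idempotents different from $\infty$, so both are below $0$. The one-point space with distance $e$ has a regular monomorphism into a regular injective $J$; let $\{x\}$ be its image. Since $d(x,x)=v+u$, Lemma~\ref{l:interpolation} gives $y\in J$ with $d(x,y)\leq v$ and $d(y,x)\leq u$. If two morphisms $g,g'$ out of $J$ agree at $x$, then both $d(gy,g'y)$ and $d(g'y,gy)$ are below $u+v\leq 0$, so they agree at $y$. As $\{x\}$ is an equaliser, $y=x$. Thus $e\leq v$, and $u=u+e\leq u+v\leq0$.
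\end{proof}

Propositions~\ref{p:T} and~\ref{p:R} and Theorem~\ref{t:sufficiency} prove Theorem~\ref{t:A}. From now on, the results of Sections~\ref{s:tietze} and~\ref{s:variety} are available.

\subsection{The arity of the operations}

\begin{lemma}\label{l:weight}
If $E$ has a base of cardinality at most $\kappa$, with $\kappa$ infinite, then $\kappa(L)\leq\kappa$.
\end{lemma}
\begin{proof}
By \eqref{e:three}, every element of $L$ is a distance in a power of $E$, hence a join of distances in $E$. Each of these is a join of elements $\bigwedge d[U\times U']$, with $U$ and $U'$ basic open sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The upper bound is Theorem~\ref{t:sufficiency}. Suppose that all operations of $\VV$ have arity less than a regular cardinal $\nu$. Then the underlying-set functor of $\VV$ preserves $\nu$-directed colimits. In other words, every morphism from a $\nu$-codirected limit to $E$ factors through one of the projections.

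Let $\nu=\aleph_0$; here we argue as in \cite[Chapter~3]{Abb}. The Stone--\v{C}ech compactification of the underlying set of $E$, with the discrete distance, is a codirected limit of finite spaces and maps onto $E$. So $E$ is finite. But then $[0,1]$, with the discrete distance, does not embed in a power of $E$, a contradiction.

Let $\nu=\kappa^+$, with $\kappa$ infinite. By Proposition~\ref{p:cogenerator}, $E$ embeds in a product of metrisable objects. It is the $\kappa^+$-codirected limit of its images in the subproducts with at most $\kappa$ factors. The identity of $E$ factors through one of these images, so $E$ has a base of cardinality at most $\kappa$. By Lemma~\ref{l:weight}, $\kappa(L)\leq\kappa$.
\end{proof}

\subsection{The number of operations}

\begin{proposition}\label{p:countable}
If $\VV$ has at most countably many operation symbols, then $\kappa(L)=\aleph_0$.
\end{proposition}
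\begin{proof}
Let $F\colon E^I\to E$ be a primitive operation and let $\psi\colon E\to\mathbb R$ be continuous. By the Stone--Weierstrass theorem, there are countably many continuous functions $\chi\colon E\to\mathbb{R}$ such that $\psi F((x_i)_i)$ is determined by the numbers $\chi(x_i)$. Start from one non-constant $\psi$ and iterate this step, for all $F$. We obtain a countable set $\Psi$ of continuous functions such that the relation `$\psi(x)=\psi(y)$ for all $\psi\in\Psi$' is a congruence on $E$, different from $E\times E$. The algebra $E=\hom(P,E)$ is simple, since the only regular subobjects of $P$ are $\emptyset$ and $P$. So $\Psi$ separates points, $E$ is metrisable, and Lemma~\ref{l:weight} applies.
\end{proof}

By injectivity, $E$ is a retract of a power of $G$. Hence $(E,\sqsubseteq)$ is a complete lattice, and its binary meet and join are morphisms, that is, term operations. Its bottom $0_E$ and top $1_E$ are distinct, since $E$ is a regular cogenerator.

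\begin{proposition}\label{p:oneop}
The variety $\VV$ has at least two operation symbols.
\end{proposition}
\begin{proof}
Suppose not. Then $E$ has a one-element subalgebra $\{p\}$. This is clear if there is no symbol or if the only symbol is a constant. Otherwise, if $F$ is the only symbol, take for $p$ a fixed point of the order-preserving map $x\mapsto F(x,x,\dots)$, which exists by the Knaster--Tarski theorem. So every morphism $E\to E$ fixes $p$. But $\mathbf1+\mathbf1$ embeds in a power of $E$, so there are two distinct constant morphisms $E\to\mathbf1\to E$, a contradiction.
\end{proof}

\subsection{The number of equations}

\begin{proposition}\label{p:oneeq}
The variety $\VV$ cannot be defined by a single equation.
\end{proposition}
\begin{proof}
Suppose that it can. Consider a two-element algebra in which all primitive operations are constant, with the same value. It does not belong to $\VV$, because the term for the meet is not a variable and so the equation $x\wedge x=x$ fails. This algebra satisfies every equation in which neither side is a variable. Hence the defining equation has the form $W=x$, with $x$ a variable. We construct an algebra outside $\VV$ that satisfies all equations of this form true in $E$.

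Consider the algebra of all functions $\{0,1\}^3\to E$, ordered pointwise. For $k=1,2,3$, let $A_k\cong E\times E$ be the subalgebra of functions that depend only on the $k$-th coordinate. Each $A_k$ contains the constant functions $0_E$ and $1_E$. Let $M$ be the Dedekind--MacNeille completion of the partially ordered set $A=A_1\cup A_2\cup A_3$. Thus $A$ is join-dense and meet-dense in $M$. For a morphism $f\colon E^I\to E$ and $b\in M^I$, set
\[
f_*(b)=\bigvee\{f(a)\mid a\in A_1^I\cup A_2^I\cup A_3^I,\ a\leq b\},
\]
\[
f^*(b)=\bigwedge\{f(a)\mid a\in A_1^I\cup A_2^I\cup A_3^I,\ a\geq b\}.
\]
Since $f$ is order-preserving, $f_*\leq f^*$, and both agree with $f$ on each $A_k^I$. If $f$ is the $i$-th projection, then $f_*(b)=b_i=f^*(b)$: use density, filling the other coordinates of $a$ with $0_E$ or $1_E$. Make $M$ an algebra by interpreting each symbol $F$ as $F_*$. Then each $A_k$ is a subalgebra of $M$.

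\begin{claim}
For every term $t$, we have $t_*\leq t^M\leq t^*$, where $t_*$ and $t^*$ refer to the term operation of $t$ on $E$.
\end{claim}
This holds for variables. Let $t=F((t_l)_l)$, and assume the claim for all $t_l$. If $a\in A_k^I$ and $a\leq b$, then $t_l(a)\in A_k$ and $t_l(a)\leq t_l^M(b)$ for all $l$. Hence $t(a)\leq F_*((t_l^M(b))_l)=t^M(b)$. If $a\in A_k^I$ and $a\geq b$, then likewise $t(a)\geq F^*((t_l^M(b))_l)\geq t^M(b)$. This proves the claim.

Since $W$ is a projection on $E$, the claim shows that $M$ satisfies $W=x$. So $M\in\VV$. As $M$ is non-trivial, $M\cong\hom(X,E)$ for some $X\neq\emptyset$, and evaluation at a point gives a homomorphism $\chi\colon M\to E$. Its restriction to $A_k\cong\hom(P+P,E)$ comes from a morphism $P\to P+P$, so it is one of the two projections $E\times E\to E$. Let $p_k\in A_k$ be the function with value $1_E$ where the $k$-th coordinate is $1$, and value $0_E$ elsewhere. Then $\chi(p_k)\in\{0_E,1_E\}$, and $\chi$ fixes $0_E$ and $1_E$. Choose $k\neq l$ with $\chi(p_k)=\chi(p_l)$.

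An element of $A$ below both $p_k$ and $p_l$ is independent of the $k$-th or of the $l$-th coordinate, so it is $0_E$. Therefore $0_E$ is the only common lower bound of $p_k$ and $p_l$ in $M$. If $t$ is a term for the meet, the claim gives $t^M(p_k,p_l)\leq t(p_k,1_E)=p_k$ and $t^M(p_k,p_l)\leq t(1_E,p_l)=p_l$. So $t^M(p_k,p_l)=0_E$, and applying $\chi$ yields $\chi(p_k)=0_E$. The dual argument, with a term for the join, yields $\chi(p_k)=1_E$. This is a contradiction.
\end{proof}

The empty set of equations is equivalent to $x=x$. So Propositions~\ref{p:countable}, \ref{p:oneop} and~\ref{p:oneeq} prove parts (2) and (3) of Theorem~\ref{t:C}.

\section{Finite equational axiomatisation}\label{s:finite}

In this section we assume (T), (R) and $\kappa(L)=\aleph_0$. We first find a countable axiomatisation, and then compress it.

\subsection{Truncations and limits}

Write $G=\prod_{k\in\N}G_{h_k}$. Its topology is induced by the metric $\Delta(x,y)=\sup_k2^{-k}\|x_k-y_k\|\leq 1$. For rational $\eps>0$, define $\tau_\eps\colon G^2\to G$ by
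\[
\tau_\eps(x,y)_k=r\bigl(\max\{\min\{x_k,\,y_k+2^k\eps\},\,y_k-2^k\eps\}\bigr),
\]
where $r$ is the retraction onto $G_{h_k}$. By Lemma~\ref{l:retraction}, $\tau_\eps$ is a morphism, and
\begin{equation}\label{e:tau}
\Delta(\tau_\eps(x,y),y)\leq\eps,\qquad\qquad \tau_\eps(x,y)=x\iff\Delta(x,y)\leq\eps .
\end{equation}
Following \cite[Chapter~6]{Abb}, for $\mathbf x=(x_0,x_1,\dots)$ set $\mu_0(\mathbf x)=x_0$ and $\mu_{n+1}(\mathbf x)=\tau_{2^{-n}}(x_{n+1},\mu_n(\mathbf x))$. The morphisms $\mu_n$ converge uniformly to a map $\lambda\colon G^\N\to G$, which is a morphism because the epigraph of $d$ is closed. If $\Delta(x_n,x_{n+1})\leq2^{-n}$ for all $n$, then $\mu_n(\mathbf x)=x_n$ and $\lambda(\mathbf x)=\lim_n x_n$. Hence $G$ satisfies the following equations.
\begin{enumerate}[label=(L\arabic*)]
\item $\lambda(x,x,x,\dots)=x$.
\item $\lambda(\tau_{1/2}(x,y),\tau_{1/4}(x,y),\tau_{1/8}(x,y),\dots)=y$.
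\item $\tau_{2^{1-n}}(\lambda(\mathbf x),\mu_n(\mathbf x))=\lambda(\mathbf x)$, for each $n\in\N$.
\end{enumerate}

\subsection{A countable axiomatisation}

Each set $\hom(G^n,G)$, with $n\in\N$, is separable in the uniform metric. Let $\Sigma_0$ be a countable set of finitary operations which contains every $\tau_\eps$ and is dense in each $\hom(G^n,G)$. Put $\Sigma=\Sigma_0\cup\{\lambda\}$.

Every morphism $f\colon G^\N\to G$ is a uniform limit of $\Sigma_0$-terms. Indeed, if $o\in G$ has all coordinates equal to $1$, then the morphisms $f(x_0,\dots,x_n,o,o,\dots)$ converge uniformly to $f$. Applying $\lambda$ to a sequence of terms that converges fast enough, we see that $f$ is a $\Sigma$-term operation. The same holds for nullary morphisms and, by the proof of Theorem~\ref{t:sufficiency}, for all morphisms $G^I\to G$.

Let $\EE$ consist of (L1)--(L3) and of all $\Sigma_0$-equations in the variables $x_0,x_1,\dots$ that are true in $G$. This is a countable set.

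\begin{proposition}\label{p:countable-basis}
Every model $A$ of $\EE$ satisfies all $\Sigma$-equations true in $G$.
\end{proposition}
\begin{proof}
For $a,b\in A$, write $a\approx_\eps b$ if $\tau_\eps(a,b)=a$. Let $s$ and $t$ be $\Sigma_0$-terms.
\begin{quote}
$(*)$ Suppose that, in $G$, the conditions $\Delta(x_i,y_i)\leq\delta$ for $i<n$ imply $\Delta(s,t)\leq\eps$. Then, in $A$, the conditions $x_i\approx_\delta y_i$ for $i<n$ imply $s\approx_\eps t$.
\end{quote}
To see this, substitute $\tau_\delta(x_i,y_i)$ for $x_i$ in the equation $\tau_\eps(s,t)=s$. By \eqref{e:tau}, the result is true in $G$, and hence in $A$. It follows that the relations $\approx_\eps$ are reflexive and symmetric, that they grow with $\eps$, and that $\approx_1$ is total. Moreover, $x\approx_\eps y\approx_\delta z$ implies $x\approx_{\eps+\delta}z$: in the equation $\tau_{\eps+\delta}(x,z)=x$, substitute $\tau_\eps(x,\tau_\delta(y,z))$ for $x$. So $\Delta_A(a,b)=\inf\{\eps\mid a\approx_\eps b\}$ is a pseudometric on $A$.

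If $\Delta_A(a,b)=0$, then (L1) and (L2) give
\[
a=\lambda(a,a,\dots)=\lambda(\tau_{1/2}(a,b),\tau_{1/4}(a,b),\dots)=b.
\]
If $\Delta_A(a_n,a_{n+1})<2^{-n}$ for all $n$, then $\mu_n(\mathbf a)=a_n$, and $a_n\to\lambda(\mathbf a)$ by (L3). Thus $\Delta_A$ is a complete metric. By $(*)$, each $\Sigma_0$-term is uniformly continuous on $A$, and the uniform distance between two $\Sigma_0$-terms on $A$ is at most their uniform distance on $G$.

For a morphism $f\colon G^\N\to G$, choose $\Sigma_0$-terms $t_n$ converging uniformly to $f$, and define $f^A=\lim_n t_n^A$. This does not depend on the choice, and $f\mapsto f^A$ does not increase uniform distances. On $\Sigma_0$, and by (L3) on $\lambda$, it gives back the operations of $A$. For all morphisms $f,g_0,g_1,\ldots\colon G^\N\to G$ we have
\[
\bigl(f(g_0,g_1,\dots)\bigr)^A=f^A(g_0^A,g_1^A,\dots).
\]
Indeed, if $f$ is a $\Sigma_0$-term, this follows by approximating the finitely many relevant $g_i$ and using the uniform continuity of $f$ on $G$ and on $A$. The general case follows by approximating $f$. By induction, $t^A=(t^G)^A$ for every $\Sigma$-term $t$ in the variables $x_0,x_1,\dots$. Since an equation involves only countably many variables, the proposition follows.
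\end{proof}

\subsection{Two operations and two equations}

\begin{proof}[Proof of Theorem~\ref{t:C}\textup{(1)}]
By the definition of $G$, there is an isomorphism $G^\N\to G$, which we write as $\mathbf x\mapsto\langle x_0,x_1,\dots\rangle$. Define morphisms $\hd,\tl\colon G\to G$ by
\begin{align}
\hd\langle x_0,x_1,x_2,\dots\rangle&=x_0,\label{e:head}\\
\tl\langle x_0,x_1,x_2,\dots\rangle&=\langle x_1,x_2,\dots\rangle.\label{e:tail}
\end{align}
Enumerate $\Sigma$ as $f_0,f_1,\dots$, regard each $f_n$ as a morphism $G^\N\to G$, and put $B(\mathbf x)=\langle f_0(\mathbf x),f_1(\mathbf x),\dots\rangle$. Then $f_n=\hd\circ\tl^n\circ B$.

By Proposition~\ref{p:cogenerator}, $G$ contains a copy $\{c,c'\}$ of $\mathbf1+\mathbf1$. On the closed subspace $\{c,c'\}^2\times G^\N$ of $G^\N$, set
\[
F(c,c,\mathbf x)=c',\quad F(c,c',\mathbf x)=\hd x_0,\quad F(c',c,\mathbf x)=\tl x_0,\quad F(c',c',\mathbf x)=B(\mathbf x).
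\]
The four pieces are at distance $\infty$ from each other, so $F$ is a morphism. Extend it to a morphism $F\colon G^\N\to G$. Starting from $c$ and $F$, we obtain as term operations first $c'=F(c,c,\dots)$, then $\hd$, $\tl$ and $B$, and then all of $\Sigma$. Hence every morphism $G^I\to G$ is a $\{c,F\}$-term operation. By Remark~\ref{r:dictionary}, it remains to axiomatise the $\{c,F\}$-equations true in $G$.

Fix $\{c,F\}$-terms for the members of $\Sigma$, and $\Sigma$-terms for $c$ and $F$. Let $\EE'$ consist of the translations of the equations in $\EE$, together with the two equations stating that $c$ and $F$ equal the translations of their $\Sigma$-terms. A model of $\EE'$ yields a model of $\EE$ from which $c$ and $F$ are recovered. By Proposition~\ref{p:countable-basis}, it satisfies all $\{c,F\}$-equations true in $G$.

Now fix $\{c,F\}$-terms for $\langle\,\cdot\,\rangle$, $\hd$ and $\tl$. Enumerate $\EE'$ as $s_n=t_n$ for $n\geq1$, and let $s_0=t_0$ be equation \eqref{e:tail}. Our two axioms are \eqref{e:head} and
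\begin{equation}\label{e:big}
\langle s_0,s_1,s_2,\dots\rangle=\langle t_0,t_1,t_2,\dots\rangle .
\end{equation}
Both are true in $G$. In any algebra that satisfies them, applying $\hd$ to \eqref{e:big} gives $s_0=t_0$, which is \eqref{e:tail}. Applying $\hd\circ\tl^n$ to \eqref{e:big} then gives $s_n=t_n$ for every $n$. So the algebra is a model of $\EE'$.
\end{proof}

\section{Conclusions}

The algebraic nature of the duals of compact ordered spaces and of metric compact Hausdorff spaces comes from two properties of the quantale of distances. Condition (T) provides enough injective objects. Condition (R) makes embeddings regular and equivalence corelations effective. Both are necessary, and when they hold the cardinal $\kappa(L)$ determines the best arity and whether a finite axiomatisation exists.

The two equations of Theorem~\ref{t:C} are optimal in number, but they are not short: $F$ comes from an extension theorem, and \eqref{e:big} encodes countably many equations. They do not replace the explicit axioms for $\CompOrd$ in \cite[Chapter~7]{Abb}, and we leave open the problem of finding comparably readable axioms in the metric case.

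\end{document}
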